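\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\Zp}{\mathbf{Z}_{+}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\laminar}{\mathcal{L}}
\DeclareMathOperator{\cl}{cl}

\title{A Short Proof of the $\frac{3}{2}$-Approximability of\\
Maximum Stable Matching with Ties and Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Yokoi's theorem that a maximum stable matching can be
approximated within $\frac{3}{2}$ when preferences contain ties and the agents
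on both sides have laminar constraints. The algorithm is unchanged: it makes
three copies of every contract, ranks the copies strictly, and computes a stable
matching of the copies. Its earlier analyses rely on bijective exchange theorems
for matroid bases. Ours uses only the basic properties of matroid closure. We
exhibit two sets that span an optimal matching, one on each side of the market,
and whose sizes add up to at most three times the size of the output. The same
argument covers arbitrary matroids and interval orders.
\end{abstract}

\section{Introduction}
In the {\em college admission problem} of Gale and Shapley \cite{GS62}, students
and colleges rank each other and every college has a quota. Applications often
call for further quotas, either on groups of colleges \cite{BFIM10} or on
classes of students within a college \cite{Huang10}. These upper quotas are
tractable when the constrained sets form a {\em laminar} family, that is, when
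any two of them are disjoint or nested. The reason is that the feasible sets
then form a matroid, so Fleiner's theory of matroid-kernels
\cite{Fleiner01,Fleiner03} applies.

Once preferences contain {\em ties}, stable matchings may differ in size.
Finding a largest one is NP-hard already in the one-to-one case
\cite{IMMM99,MIIMM02}, for which McDermid \cite{McDermid09}, Paluch
\cite{Paluch14}, and Kir\'aly \cite{Kiraly13} gave $\frac{3}{2}$-approximation
algorithms. Yokoi \cite{Yokoi21} obtained this ratio for many-to-many matching
with laminar constraints on both sides. Her algorithm builds on ideas of
Kir\'aly \cite{Kiraly13} and of Hamada, Miyazaki, and Yanagisawa \cite{HMY19},
and solves an auxiliary instance without ties in which every contract has three
copies. Cs\'aji, Kir\'aly, and Yokoi \cite{CKY23,CKY} extended the result to
arbitrary matroids and to interval orders, and Cs\'aji \cite{Csaji} carried the
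copying technique over to further notions of stability.

In the one-to-one case, the ratio is proved by excluding augmenting paths of
length at most three between the output and an optimal matching. With
constraints, the known proofs first need a way to pair the contracts of two
matchings. Yokoi \cite{Yokoi21} uses the theorem that laminar matroids are
base-orderable, applies it to contracted and truncated matroids, and extracts a
short path from the two resulting bijections. Cs\'aji et al.\ \cite{CKY23,CKY}
use instead a new exchange theorem: the optimal base $A$ of an ordered matroid
can be matched to any disjoint base $B$ so that, in each pair $(a,b)$, the
element $a$ is better than $b$ and $B+a-b$ is a base. They derive it from the
strong circuit axiom, an alternating cycle argument, and Hall's theorem. To our
knowledge, theirs is the simplest analysis available so far.

\bigskip
\noindent\textbf{\textsf{Our Contribution.}}~
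We prove the main theorem of \cite{Yokoi21}, with the same auxiliary instance
and the same running time, without pairing contracts at all. The proof needs no
exchange theorem, no matching theorem, and no circuits or minors.

Here is the idea. The output $M$ splits into three parts $X$, $Y$, $Z$ according
to which copy of a contract was selected. Let $N$ be any stable matching. No
contract of $Y$ blocks $N$, so we can split $Y$ into $Y_W$ and $Y_F$ according
to whether $N$ dominates the contract on the worker side or on the firm side.
Going down the workers' lists, we see that $N$ is spanned on the worker side by
$X$, $Y_F$, and at most $|M|$ further contracts. Together with the symmetric
statement, this gives
\[
|N|\leq |X|+|Y_F|+|M| \qquad\text{and}\qquad |N|\leq |Z|+|Y_W|+|M|,
\]
and the sum of these inequalities is $2|N|\leq 3|M|$.

The description of stability by spans and the procedure that solves the
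auxiliary instance are due to Fleiner \cite{Fleiner01,Fleiner03}, who also
showed that all stable solutions have the same span when there are no ties.
Induction along a preference order is familiar from the matroid greedy
algorithm. What is new here is the splitting of $Y$ and the two spanning sets in
Lemma~\ref{lem:approx}. We prove everything that we use, except for three
textbook properties of closure stated in Section~\ref{sec:closure}.

\bigskip
\noindent\textbf{\textsf{Paper Organization.}}~
Sections~\ref{sec:formulation} and \ref{sec:alg} recall the model and the
algorithm of \cite{Yokoi21} and state the theorems. Section~\ref{sec:closure}
expresses stability in terms of closure. Section~\ref{sec:correctness} contains
the new analysis. Section~\ref{sec:complexity} bounds the running time and ends
with the extension to matroids and interval orders.

\smallskip
We write $\Zp$ for the non-negative integers, and abbreviate $S\cup\{e\}$ and
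$S\setminus\{e\}$ to $S+e$ and $S-e$.

\section{Problem Formulation}\label{sec:formulation}
An instance $I=(W,F,E,\{\laminar_a,q_a,P_a\}_{a\in W\cup F})$ consists of a
finite bipartite multigraph $(W,F;E)$ and some data at each vertex. The vertices
are {\em agents}, those in $W$ being {\em workers} and those in $F$ {\em firms}.
The edges are {\em contracts}. We call $W$ and $F$ the two {\em sides}, and
write $\partial_D(e)$ for the end of a contract $e$ on side $D\in\{W,F\}$. Let
$E_a$ be the set of contracts incident to an agent $a$, assumed nonempty, and
let $S_a\coloneqq S\cap E_a$ for $S\subseteq E$.

The constraints of $a$ are given by a laminar family $\laminar_a$ of nonempty
subsets of $E_a$ and quotas $q_a\colon\laminar_a\to\Zp$. A set $S$ is
{\em feasible} for $a$ if $|S\cap L|\leq q_a(L)$ for all $L\in\laminar_a$, and
it is a {\em matching} if it is feasible for every agent. The {\em level of
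nesting} of $I$ is the least $k\geq1$ such that no chain in any $\laminar_a$ has
more than $k$ members.

The preference list $P_a$ is an ordered partition of $E_a$ into {\em ties},
which may be singletons. We write $e\succ_a g$ if $e$ is in an earlier tie than
$g$, and $e\succeq_a g$ if it is in an earlier tie or the same one.

Let $M$ be a matching. A contract $e\in E_a\setminus M$ is {\em free for $a$} in
$M$ if
\begin{itemize}
\item $M_a+e$ is feasible for $a$, or
\item $M_a+e-g$ is feasible for $a$ for some $g\in M_a$ with $e\succ_a g$.
\end{itemize}
It {\em blocks} $M$ if it is free for both of its ends, and $M$ is {\em stable}
if nothing blocks it. The problem {\sc max-smti-lc} asks for a stable matching
of maximum cardinality.

\section{Algorithm}\label{sec:alg}
The auxiliary instance $I^*$ of \cite{Yokoi21} has the same agents as $I$. Its
contract set $E^*$ contains three parallel copies $x_e,y_e,z_e$ of every
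$e\in E$. Let $\pi\colon E^*\to E$ send each copy to its original.

In $I^*$, an agent $a$ puts quota $q_a(L)$ on $\pi^{-1}(L)$ for every
$L\in\laminar_a$, and quota $1$ on $\{x_e,y_e,z_e\}$ for every $e\in E_a$. (A
set listed twice gets the smaller quota.) These sets form a laminar family. A
set of copies of contracts in $E_a$ is thus feasible for $a$ exactly when it has
at most one copy of each contract and its image under $\pi$ is feasible for $a$
in $I$.

The lists $P^*_a$ are strict. A worker goes through her ties from best to worst,
and for each tie lists first its $x$-copies and then its $y$-copies. All her
$z$-copies come at the very end. A firm does the same with $x$ and $z$
interchanged. The order inside each of these groups is immaterial. For instance,
the list $(e\ g)\ h$, in which $e$ and $g$ are tied, becomes
\begin{align*}
&x_e\ x_g\ y_e\ y_g\ x_h\ y_h\ z_e\ z_g\ z_h &&\text{for a worker,}\\
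&z_e\ z_g\ y_e\ y_g\ z_h\ y_h\ x_e\ x_g\ x_h &&\text{for a firm.}
\end{align*}

\begin{theorem}[Yokoi \cite{Yokoi21}]\label{thm:main}
Let $M^*$ be any stable matching of $I^*$. Then $M\coloneqq\pi(M^*)$ is a stable
matching of $I$, and $|M|\geq\frac{2}{3}|N|$ for every stable matching $N$ of
$I$.
\end{theorem}

Our proof is in Section~\ref{sec:correctness}. The theorem justifies
Algorithm~\ref{alg1}, whose second step is implemented in
Section~\ref{sec:complexity}.

\begin{algorithm}[htb]
\caption{\sf ~Yokoi's algorithm for {\sc max-smti-lc}}\label{alg1}
\begin{algorithmic}[1]
\STATE Build $I^*$ from the input $I$.
\STATE Compute a stable matching $M^*$ of $I^*$.
\STATE Output $\pi(M^*)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Yokoi \cite{Yokoi21}]\label{thm:alg}
A $\frac{3}{2}$-approximate solution of {\sc max-smti-lc} can be computed in
$O(k\cdot|E|^2)$ time, where $k$ is the level of nesting.
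\end{theorem}

\section{Matroid Closure}\label{sec:closure}
A {\em matroid} $(E,\I)$ is given by a nonempty family $\I\subseteq2^E$ of
{\em independent} sets that is closed under taking subsets and has the
{\em augmentation property}: if $S,T\in\I$ and $|S|<|T|$, then $S+e\in\I$ for
some $e\in T\setminus S$. The {\em rank} $r(S)$ is the largest size of an
independent subset of $S$, and the {\em closure} of $S$ is
$\cl(S)\coloneqq\{e\in E\mid r(S+e)=r(S)\}$. We say that $S$ {\em spans} the
elements of $\cl(S)$. We use the following standard facts
\cite[Chapter~1]{Oxley}.
\begin{description}
\item[(C1)] $S\subseteq\cl(S)$, and $S\subseteq\cl(T)$ implies
$\cl(S)\subseteq\cl(T)$. In particular, $\cl$ is monotone.
\item[(C2)] If $S\in\I$ and $S\subseteq\cl(T)$, then $|S|\leq|T|$.
\item[(C3)] If $S\in\I$ and $e\notin S$, then $e\in\cl(S)$ if and only if
$S+e\notin\I$.
\end{description}

\begin{lemma}\label{lem:span}
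Let $B\subseteq S\in\I$ and $e\notin S$. Then $e\notin\cl(B)$ if and only if
$S+e\in\I$ or $S+e-g\in\I$ for some $g\in S\setminus B$.
\end{lemma}
\begin{proof}
By (C3), $e\notin\cl(B)$ means $B+e\in\I$. All the sets in the statement contain
$B+e$, which gives the ``if'' part. Conversely, if $B+e\in\I$, augment it from
$S$ until it has at least $|S|$ elements. The result is $S+e$, or $S+e-g$ with
$g\in S\setminus B$.
\end{proof}

\begin{example}[Laminar Matroid]\label{ex:laminar}
The sets that respect quotas $q$ on a laminar family form a matroid. Indeed, let
$S$ and $T$ be two such sets, and suppose that no element of $T\setminus S$ can
be added to $S$. Then $T\setminus S$ is covered by the members $L$ with
$|S\cap L|=q(L)$. The maximal ones among them are disjoint, so their union $U$
satisfies $|T\cap U|\leq|S\cap U|$. As $T\setminus U\subseteq S\setminus U$, we
get $|T|\leq|S|$.
\end{example}

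Fix an instance and a side $D\in\{W,F\}$. The union of the families $\laminar_a$
with $a\in D$ is laminar. Hence the sets that are feasible for all agents in $D$
form a matroid $(E,\I_D)$, whose closure we denote by $\cl_D$. The matchings are
the members of $\I_W\cap\I_F$, and for $a\in D$ a subset of $E_a$ is in $\I_D$
exactly when it is feasible for $a$. We write $g\succeq_D e$ if $g$ and $e$ have
the same end $a\in D$ and $g\succeq_a e$, and define $\succ_D$ likewise.

\begin{definition}[Domination]
A set $S$ {\em dominates} a contract $e$ {\em on side $D$} if
$e\in\cl_D(\{g\in S\mid g\succeq_D e\})$.
\end{definition}

\begin{lemma}\label{lem:dom}
A matching $N$ is stable if and only if it dominates every contract on at least
one side.
\end{lemma}
\begin{proof}
A contract in $N$ is dominated on both sides. For $e\notin N$ and
$a=\partial_D(e)$, apply Lemma~\ref{lem:span} in $(E,\I_D)$ with $S=N_a$ and
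$B=\{g\in N_a\mid g\succeq_a e\}$. It says that $e$ is free for $a$ exactly when
$N$ does not dominate $e$ on side $D$.
\end{proof}

\section{Correctness}\label{sec:correctness}
We now prove Theorem~\ref{thm:main}. Throughout this section, $\I_D$, $\cl_D$,
$\succ_D$, and $\succeq_D$ refer to the original instance $I$. Only two
properties of the lists in $I^*$ are needed, and both are immediate from the
construction.

\begin{observation}\label{obs:pref}
Let $a$ be an agent and $e,g\in E_a$.
\begin{itemize}
\item[\rm(a)] If a copy of $g$ precedes $y_e$ in $P^*_a$, then $g\succeq_a e$.
\item[\rm(b)] If $a$ is a worker and a copy of $g$ precedes $x_e$ in $P^*_a$,
then either this copy is $x_g$, or it is $y_g$ and $g\succ_a e$. The same holds
for a firm with $z$ in place of $x$.
\end{itemize}
\end{observation}

Let $M^*$ be a stable matching of $I^*$. Then $M=\pi(M^*)$ is a matching of $I$,
and each $g\in M$ has exactly one copy $g^*$ in $M^*$. Partition $M$ into $X$,
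$Y$, and $Z$ according to whether $g^*$ is $x_g$, $y_g$, or $z_g$.

\begin{lemma}\label{lem:stable}
The matching $M$ is stable in $I$. Moreover, every $e\in E$ satisfies
\begin{align}
e\notin\cl_F(M)\ &\Longrightarrow\
 e\in\cl_W\bigl(X\cup\{g\in Y\mid g\succ_W e\}\bigr),\label{eq:x}\\
e\notin\cl_W(M)\ &\Longrightarrow\
 e\in\cl_F\bigl(Z\cup\{g\in Y\mid g\succ_F e\}\bigr).\label{eq:z}
\end{align}
\end{lemma}
\begin{proof}
A contract in $M$ is dominated by $M$ and lies in both closures of $M$, so we
need only consider $e\notin M$. Let $c$ be any copy of $e$. Since $c$ does not
block $M^*$, there is a side $D$ such that $c$ is not free for
$a=\partial_D(e)$ in $M^*$. Put
\[
B\coloneqq\{g\in M_a\mid \text{$g^*$ precedes $c$ in $P^*_a$}\}.
\]
As $M^*$ has no copy of $e$, the failure of $c$ to be free means that $M_a+e$
and all the sets $M_a+e-g$ with $g\in M_a\setminus B$ are infeasible for $a$.
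Hence $e\in\cl_D(B)$ by Lemma~\ref{lem:span}.

For $c=y_e$, Observation~\ref{obs:pref}(a) now shows that $M$ dominates $e$ on
side $D$. Thus $M$ is stable by Lemma~\ref{lem:dom}. For $c=x_e$, the assumption
$e\notin\cl_F(M)$ forces $D=W$, and Observation~\ref{obs:pref}(b) gives
\eqref{eq:x}. Taking $c=z_e$ gives \eqref{eq:z} in the same way.
\end{proof}

\begin{lemma}\label{lem:approx}
Every stable matching $N$ of $I$ satisfies $2|N|\leq3|M|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:dom}, we can partition $Y$ into $Y_W$ and $Y_F$ so that $N$
dominates each contract of $Y_D$ on side $D$. We claim that
\[
N\subseteq\cl_W(K),\qquad\text{where}\quad
K\coloneqq X\cup Y_F\cup\bigl(N\cap\cl_F(M)\bigr).
\]
Suppose not, and choose $e\in N\setminus\cl_W(K)$ maximal with respect to
$\succ_W$. As $e\notin K$, we have $e\notin\cl_F(M)$. By \eqref{eq:x}, $e$ is
spanned on side $W$ by $X\subseteq K$ together with the contracts $g\in Y$ with
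$g\succ_W e$. Consider such a $g$. If $g\in Y_F$, then $g\in K$. If $g\in Y_W$,
then $g$ is spanned on side $W$ by contracts $h\in N$ with
$h\succeq_W g\succ_W e$, and these lie in $\cl_W(K)$ by the choice of $e$. In
both cases $g\in\cl_W(K)$. So (C1) gives $e\in\cl_W(K)$, a contradiction, and
the claim holds.

Since $N\in\I_W$, (C2) gives $|N|\leq|K|$. Since $N\cap\cl_F(M)\in\I_F$, it also
gives $|N\cap\cl_F(M)|\leq|M|$. Therefore
\[
|N|\leq|X|+|Y_F|+|M|.
\]
Interchanging the sides and using \eqref{eq:z}, we get
$|N|\leq|Z|+|Y_W|+|M|$. The sets $X$, $Y_F$, $Y_W$, $Z$ partition $M$, so the two
inequalities add up to $2|N|\leq3|M|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Stability is Lemma~\ref{lem:stable}, and the ratio is Lemma~\ref{lem:approx}.
\end{proof}

\section{Time Complexity}\label{sec:complexity}
It remains to find a stable matching of $I^*$. As in \cite{Yokoi21}, this is
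done by Fleiner's version of the Gale--Shapley algorithm. We include a proof to
keep the paper self-contained.

\begin{lemma}[cf.\ Fleiner \cite{Fleiner01,Fleiner03}]\label{lem:GS}
An instance without ties, with contract set $E$ and level of nesting $k$, has a
stable matching, and one can be found in $O(k\cdot|E|^2)$ time.
\end{lemma}
\begin{proof}
Given $A\subseteq E$ and a side $D$, let each agent in $D$ scan its contracts in
$A$ from best to worst, keeping a contract whenever the kept set stays feasible
for it. Let $C_D(A)\in\I_D$ be the set of all kept contracts. It has two
properties.
\begin{description}
\item[(G1)] $C_D(A)$ dominates every contract of $A$ on side $D$.
\item[(G2)] If $A'\subseteq A$, then $C_D(A)\cap A'\subseteq C_D(A')$.
\end{description}
The first follows from (C3). For the second, a contract
$e\in A'\setminus C_D(A')$ is spanned by contracts $g\in A$ with $g\succ_D e$.
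By (G1) and (C1), it is then spanned by $\{h\in C_D(A)\mid h\succ_D e\}$. Since
$C_D(A)$ is independent, (C3) gives $e\notin C_D(A)$.

Start with $R=\emptyset$. In each round, compute $S=C_W(E\setminus R)$ and
$T=C_F(S)$. If $T=S$, output $S$; otherwise, add $S\setminus T$ to $R$ and
continue. As $R$ grows, there are at most $|E|+1$ rounds.

We show that in every round $S$ dominates all contracts of $R$ on side $F$. This
is vacuous in the first round. Assume it in some round, and let $R'$ and $S'$ be
the sets of the next one. On side $F$, the set $T$ dominates all of $S$ by (G1),
hence all of $R$ by (C1), and hence all of $R'\subseteq R\cup S$. Moreover,
$T\subseteq S\setminus R'$, so $T\subseteq S'$ by (G2). Thus $S'$ dominates all
of $R'$ on side $F$.

The output $S=T$ belongs to $\I_W\cap\I_F$. It dominates $R$ on side $F$, and it
dominates $E\setminus R$ on side $W$ by (G1). So it is stable by
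Lemma~\ref{lem:dom}.

Finally, a contract lies in at most $k$ constrained sets on each side, because
these sets form a chain. We list them for each contract once at the start, and
during a scan we count the kept contracts in every constrained set. A contract
is then processed in $O(k)$ time, and a round takes $O(k\cdot|E|)$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The instance $I^*$ has no ties, $3|E|$ contracts, and level of nesting at most
$k+1$. It can be built in $O(k\cdot|E|)$ time. By Lemma~\ref{lem:GS},
Algorithm~\ref{alg1} runs in $O(k\cdot|E|^2)$ time, and by
Theorem~\ref{thm:main} its output is $\frac{3}{2}$-approximate.
\end{proof}

\begin{remark}
The proof also yields the more general approximation theorem of Cs\'aji,
Kir\'aly, and Yokoi \cite{CKY}. First, laminarity was used only to obtain
matroids and to test feasibility quickly. If the feasible sets of each agent
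form an arbitrary matroid, take $x_e,y_e,z_e$ to be parallel copies of $e$ in
it. Theorem~\ref{thm:main} then holds with the same proof, and the algorithm
makes $O(|E|^2)$ independence tests.

Second, let the preferences be {\em interval orders}: agent $a$ assigns an
interval $[\ell_a(e),u_a(e)]$ to each $e\in E_a$, and $e\succ_a g$ means
$\ell_a(e)>u_a(g)$. Read $g\succeq_a e$ as the negation of $e\succ_a g$. A worker
$a$ gives $x_e$ the key $u_a(e)$ and $y_e$ the key $\ell_a(e)$, sorts these
copies by decreasing key with $x$-copies first among equal keys, and appends the
$z$-copies. A firm interchanges $x$ and $z$. Lemma~\ref{lem:dom} and
Observation~\ref{obs:pref} remain valid. The only other property of the
preferences used in Section~\ref{sec:correctness} is that
$h\succeq_a g\succ_a e$ excludes $h$ from $N\setminus\cl_W(K)$, for the chosen
$e$ and $a=\partial_W(e)$. This is ensured by choosing $e$ in that set with the
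largest value of $u_{\partial_W(e)}(e)$, since
$u_a(h)\geq\ell_a(g)>u_a(e)$; the firm side is symmetric.
\end{remark}

\end{document}
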